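\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Connectivity of FUNTF spaces via zero diagonals]{Connectivity of Spaces of Finite Unit Norm Tight Frames via Zero Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cahill, Mixon and Strawn that spaces of finite unit norm tight frames (FUNTFs) are path-connected. It covers the real and complex cases in their full ranges. A FUNTF comes from an orthonormal basis in which a fixed traceless matrix has zero diagonal, and we connect such bases by induction on the size of the matrix. Beyond linear algebra and point-set topology, we use only that a real algebraic set has finitely many path components, each of them closed.
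\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Frames, introduced by Duffin and Schaeffer \cite{DS52}, are redundant substitutes for bases. Let $\F$ be $\R$ or $\C$. A \emph{finite unit norm tight frame (FUNTF)} of $N$ vectors in $\F^d$ is a $d\times N$ matrix $F=(f_1\ \cdots\ f_N)$ over $\F$ such that
\[
FF^*=\frac{N}{d}I_d\qquad\text{and}\qquad \|f_1\|=\cdots=\|f_N\|=1.
\]
We write $\mathcal{F}_{N,d}^\F$ for the set of these matrices, with the Euclidean topology.

\subsection{The Frame Homotopy Problem}
Larson asked in 2002 when $\mathcal{F}_{N,d}^\F$ is path-connected. Dykema and Strawn \cite{DS06} conjectured the answer and verified it for real frames with $d=2$ or $N=d+2$. Giol, Kovalev, Larson, Nguyen and Tener \cite{GKLNT11} treated complex frames with $N=2d$. The conjectures were proved by Cahill, Mixon and Strawn \cite{CMS17}. They lift paths from the polytope of eigensteps, and in the real case they add a double induction on $N$ and $d$ that starts from the planar result of \cite{DS06}.

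Later approaches reach more general statements with more machinery. Needham and Shonkwiler \cite{NS21} obtain the complex case from the connectedness of level sets of momentum maps. For real frames, Mare \cite{M23,M26} uses Morse theory on Grassmannians and flag manifolds. Caine, Needham and Shonkwiler \cite{CNS25} use a gradient flow and geometric invariant theory to exhibit frame spaces as deformation retracts of simpler spaces; see also Ballas, Karabatman, Needham and Shonkwiler \cite{BKNS26}.

\subsection{Main Results}
We give an elementary proof of the two connectivity theorems of \cite{CMS17}.

\begin{theorem}\label{complex}
If $N\geq d\geq 1$, then $\mathcal{F}_{N,d}^\C$ is path-connected.
\end{theorem}

\begin{theorem}\label{real}
If $d\geq 2$ and $N\geq d+2$, then $\mathcal{F}_{N,d}^\R$ is path-connected.
\end{theorem}

The idea is to prove a statement about all traceless self-adjoint matrices, since this class, unlike the class of FUNTFs, is stable under removing one vector. Such a matrix has zero diagonal in some orthonormal basis \cite{F69}. The usual proof (see \cite{DF19}) picks the first basis vector on a quadric and recurses on its orthogonal complement. We observe that the same recursion connects any two such bases, because the quadric is connected. Over $\R$ it does so only up to order and signs, and rotations in planes remove this ambiguity.

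The ingredients have precedents. Completing a tight frame to a unitary matrix is Naimark's dilation \cite{HL00}. Frames are related to diagonals of isospectral matrices in \cite{GKLNT11,M23,M26}, among other places. The connectedness of the complex quadric is a familiar step in proofs of the Toeplitz--Hausdorff theorem \cite{H19}. Rotating an orthogonal pair of frame vectors in its span is the ``spinning'' of \cite{CMS17}. What we have not found elsewhere is the induction of Proposition~\ref{induction} and its completion in Proposition~\ref{orientation}. No result of the papers just mentioned is assumed below.

\subsection{Organization}
Section~2 sets up the bases in question, and Section~3 connects them. Section~4 deduces Theorems~\ref{complex} and~\ref{real}. Section~5, which is not needed for these theorems, treats other frame operators.

\section{Preliminaries and Notation}

Throughout, $A$ is a self-adjoint $n\times n$ matrix over $\F$ with $\tr A=0$, and ``unitary'' means orthogonal when $\F=\R$. A \emph{null vector} of $A$ is a unit vector $x$ with $x^*Ax=0$. A \emph{null basis} is a unitary matrix $U=(u_1\ \cdots\ u_n)$ whose columns are null vectors. We write $Q(A)$ for the set of null vectors and $\B(A)$ for the set of null bases.

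The set $\B(A)$ is compact, and it is defined by polynomial equations in the real and imaginary parts of the entries. So the following standard fact applies to it. This is the only result we quote.

\begin{proposition}[{\cite[Theorem 2.4.5 and Proposition 2.5.13]{BCR98}}]\label{components}
The common zero set in $\R^m$ of a family of real polynomials has finitely many connected components, and each is path-connected. In particular, its path components are closed and finite in number.
\end{proposition}

Suppose $u_1,\ldots,u_k$ are orthonormal null vectors, with $k<n$. Let the columns of $W$ be an orthonormal basis of their orthogonal complement. Then
\[
\tr(W^*AW)=\tr A-\sum_{i=1}^k u_i^*Au_i=0,
\]
and the null bases of $A$ that begin with $u_1,\ldots,u_k$ are exactly the matrices
\begin{equation}\label{restrict}
(u_1\ \cdots\ u_k\ \ WU'),\qquad U'\in\B(W^*AW).
\end{equation}

\begin{lemma}[cf.\ \cite{F69}]\label{extend}
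Every orthonormal list of null vectors, including the empty list, extends to a null basis.
\end{lemma}

\begin{proof}
Since $W^*AW$ is again traceless, we can add one vector at a time once we know that every traceless $A$ has a null vector. This is clear if $A=0$. Otherwise $A$ has orthonormal eigenvectors $y,z$ with eigenvalues $a>0$ and $-b<0$, and $(\sqrt{b}\,y+\sqrt{a}\,z)/\sqrt{a+b}$ is null.
\end{proof}

\section{Connecting null bases}

We begin with a single vector.

\begin{lemma}\label{quadric}
Suppose $\F=\C$ or $n\geq 3$. Then there is an $x_0\in Q(A)$ such that every $x\in Q(A)$ is joined by a path in $Q(A)$ to $x_0$ or to $-x_0$.
\end{lemma}

\begin{proof}
If $A$ is singular, let $x_0$ be a unit vector in its kernel. At least one of the segments from $x$ to $\pm x_0$ misses the origin, and $v^*Av=0$ for every $v$ on it. Normalizing this segment gives the path.

If $A$ is invertible, then $\F^n=E_+\oplus E_-$, where $E_+$ and $E_-$ are spanned by the eigenvectors with positive and negative eigenvalues. Both are nonzero because $\tr A=0$. Consider the ellipsoids $\Sigma_\pm=\{v\in E_\pm: v^*Av=\pm1\}$. The map
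\[
\Sigma_+\times\Sigma_-\longrightarrow Q(A),\qquad (y,z)\longmapsto\frac{y+z}{\|y+z\|}
\]
is continuous, odd and onto. Each $\Sigma_\pm$ is path-connected unless $E_\pm$ is a real line, in which case it is a pair of opposite points. By hypothesis, this exception occurs for at most one of the two. Hence, for a fixed $(y_0,z_0)$, every point of $\Sigma_+\times\Sigma_-$ is joined to $(y_0,z_0)$ or to $(-y_0,-z_0)$. Let $x_0$ be the image of $(y_0,z_0)$.
\end{proof}

Let $\Gamma_n$ be the group of $n\times n$ signed permutation matrices if $\F=\R$, and let $\Gamma_n=\{I_n\}$ if $\F=\C$. Right multiplication by $P\in\Gamma_n$ is a homeomorphism of $\B(A)$, so it permutes the path components. Call $U,V\in\B(A)$ \emph{equivalent} if a path in $\B(A)$ joins $U$ to $VP$ for some $P\in\Gamma_n$. This is an equivalence relation, and its classes are unions of path components.

\begin{proposition}\label{induction}
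Any two null bases of $A$ are equivalent. In particular, $\B(A)$ is path-connected when $\F=\C$.
\end{proposition}

\begin{proof}
We induct on $n$. For $n=1$, the set $\B(A)$ is the unit circle or $\{\pm1\}$, and the claim holds. For $\F=\R$ we also check $n=2$. If $A=0$, then every null basis can be rotated to $I_2$ or $\operatorname{diag}(1,-1)$. If $A\neq0$, then it has orthonormal eigenvectors $y,z$ with opposite nonzero eigenvalues. The only null vectors are $(\pm y\pm z)/\sqrt2$, so any two null bases differ by a signed permutation.

In the remaining cases, Lemma~\ref{quadric} applies. For each equivalence class $E$, let $Q_E\subseteq Q(A)$ be the set of first columns of members of $E$. These sets have four properties.
\begin{itemize}
\item[(i)] They cover $Q(A)$, by Lemma~\ref{extend}.
\item[(ii)] They are pairwise disjoint. Indeed, two null bases with the same first column are equivalent, by \eqref{restrict} with $k=1$ and the induction hypothesis for $W^*AW$.
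\item[(iii)] They are closed and finite in number. Indeed, by Proposition~\ref{components} there are finitely many classes, and each is compact.
\item[(iv)] They satisfy $Q_E=-Q_E$. Indeed, $U$ is equivalent to $-U$, through $P=-I_n$ over $\R$ and through the path $e^{it}U$ over $\C$.
\end{itemize}
By (i)--(iii), each $Q_E$ is open and closed in $Q(A)$, so no path in $Q(A)$ leaves it. By Lemma~\ref{quadric} and (iv), every $Q_E$ therefore contains $x_0$. By (ii), there is only one class.
\end{proof}

Over $\R$ it remains to realize signed permutations by paths. Suppose two columns $u_i,u_j$ of a real null basis satisfy $u_i^*Au_j=0$. Then every unit vector in their span is null. So we may \emph{spin} them, replacing $(u_i,u_j)$ by
\[
(u_i\cos t+u_j\sin t,\ -u_i\sin t+u_j\cos t),
\]
without leaving $\B(A)$. One such pair turns out to be enough.

\begin{proposition}\label{orientation}
Let $\F=\R$, and suppose $A$ has orthonormal null vectors $u_1,u_2$ with $u_1^*Au_2=0$. Then any two null bases with the same determinant are joined by a path in $\B(A)$.
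\end{proposition}

\begin{proof}
Extend $u_1,u_2$ to a null basis $U=(u_1\ \cdots\ u_n)$, and let $C$ be its path component. For $2\leq j\leq n$, let $R_j\in\Gamma_n$ be the quarter turn that, acting on the right, replaces columns $(v_1,v_j)$ by $(v_j,-v_1)$.

For each such $j$, some $U'\in C$ has columns $1$ and $j$ that can be spun. For $j=2$, take $U'=U$. For $j\geq3$, the plane spanned by $u_1,u_2$ contains a unit vector orthogonal to $Au_j$, and we obtain $U'$ by spinning $u_1,u_2$ until this vector is the first column. Spinning columns $1$ and $j$ through the angle $\pi/2$ now joins $U'$ to $U'R_j$. Hence $CR_j=C$.

The $R_j$ generate the group of all $P\in\Gamma_n$ with $\det P=1$. Indeed, they have determinant $1$; their underlying transpositions $(1\ j)$ generate all permutations; and their squares, which negate columns $1$ and $j$, generate all changes of an even number of signs. Thus $CP=C$ whenever $\det P=1$.

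Finally, let $V,V'$ be null bases with the same determinant. By Proposition~\ref{induction}, $V\in CP$ and $V'\in CP'$ for some $P,P'\in\Gamma_n$. The determinant is constant on $C$, so $\det(P'P^{-1})=1$. Therefore $CP'=CP$, and this path component contains both $V$ and $V'$.
\end{proof}

\section{Connectivity of $\mathcal{F}_{N,d}^\F$}

Take $n=N$ and the traceless matrix
\[
A=\begin{pmatrix}\frac{N}{d}I_d&0\\0&0\end{pmatrix}-I_N.
\]
For an $N\times N$ unitary $U$, let $T(U)=(f_1\ \cdots\ f_N)$ consist of the first $d$ rows of $U$, multiplied by $\sqrt{N/d}$. Orthonormal rows can always be completed to a unitary matrix, so the matrices $T(U)$ are exactly the solutions of $FF^*=\frac{N}{d}I_d$. Moreover,
\[
u_j^*Au_j=\|f_j\|^2-1\qquad(1\leq j\leq N).
\]
Thus $T(U)$ is a FUNTF if and only if $U$ is a null basis, and $T$ maps $\B(A)$ continuously onto $\mathcal{F}_{N,d}^\F$.

\begin{proof}[Proof of Theorem~\ref{complex}]
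The space $\B(A)$ is path-connected by Proposition~\ref{induction}, and hence so is its image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Let $e_1,\ldots,e_N$ be the standard basis. Since $d\geq2$ and $N\geq d+2$, the vectors
\[
u_i=\sqrt{d/N}\,e_i+\sqrt{1-d/N}\,e_{d+i}\qquad(i=1,2)
\]
are defined, null and disjointly supported. As $A$ is diagonal, they satisfy the hypothesis of Proposition~\ref{orientation}. So the null bases of determinant $1$ form a path-connected set. This set already maps onto $\mathcal{F}_{N,d}^\R$, because negating the last row of $U$ reverses $\det U$ and leaves $T(U)$ unchanged.
\end{proof}

The map $F\mapsto\frac{d}{N}F^*F$ sends $\mathcal{F}_{N,d}^\F$ onto the set of rank $d$ orthogonal projections on $\F^N$ with constant diagonal. As in \cite{CMS17}, that set is therefore path-connected in the same ranges.

\section{Discussion}

Tightness played almost no role above. Let $N>d$, let $S$ be a positive definite $d\times d$ matrix of trace $N$, and let $\mathcal{F}_N^\F(S)$ be the set of $d\times N$ matrices with unit columns and $FF^*=S$. Replace $\frac{N}{d}I_d$ by $S$ in the definition of $A$, and $\sqrt{N/d}$ by $S^{1/2}$ in the definition of $T$. Then $T$ maps $\B(A)$ onto $\mathcal{F}_N^\F(S)$. So this space is nonempty, and over $\C$ it is path-connected, as is known from \cite{NS21}. Over $\R$ we obtain an exact criterion. It contains \cite[Theorem~1.2]{M26} after rescaling, and it shows that the range in Theorem~\ref{real} is sharp.

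\begin{corollary}
Let $\lambda_1\geq\cdots\geq\lambda_N$ be the eigenvalues of $S$ followed by $N-d$ zeros. Then $\mathcal{F}_N^\R(S)$ is path-connected if and only if $\lambda_2\geq1\geq\lambda_{N-1}$.
\end{corollary}

\begin{proof}
Suppose the inequalities hold, which forces $N\geq3$. Let $y_1,\ldots,y_N$ be orthonormal eigenvectors of $A$ with eigenvalues $\lambda_i-1$. Each of $\operatorname{span}\{y_1,y_N\}$ and $\operatorname{span}\{y_2,y_{N-1}\}$ contains a null vector, by the intermediate value theorem. These subspaces are orthogonal and $A$-invariant, so Proposition~\ref{orientation} applies, and we finish as for Theorem~\ref{real}.

Conversely, suppose $\lambda_2<1$, and let $v$ be a top eigenvector of $S$. Since $f_1^*Sf_1\geq\|f_1\|^4=1$, the function $v^*f_1$ never vanishes on $\mathcal{F}_N^\R(S)$. Suppose instead that $\lambda_{N-1}>1$. Then $N=d+1$ and $S-f_Nf_N^*$ is positive definite, so $\det(f_1\ \cdots\ f_d)$ never vanishes. In either case, negating $f_1$ reverses the sign of a nowhere vanishing continuous function, so the space is disconnected.
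\end{proof}

The induction uses the equality of the column norms, and it concerns only path components. We make no claim here about unequal norms or higher homotopy groups, for which see \cite{NS21,CNS25,M26,BKNS26}, or about the further results of \cite{CMS17} on irreducibility and full spark frames.

\end{document}
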